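# Universality and degree bounds for the relations of section rings of ℚ-divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Dorney conjectured that the degrees of the minimal relations of the section ring of a ℚ-divisor on ℙ¹ are as stable, under moving the points, as the degrees of the generators. We disprove both parts of the conjecture with an explicit five-point divisor. We then prove a universality theorem: once n exceeds an absolute constant, every hypersurface in M₀,ₙ defined over ℤ is exactly the locus where some such ring gains a minimal relation in some fixed degree. Consequently the relation degrees determine the characteristic, and they determine the point configuration up to field conjugacy. Finally, for every ample ℚ-divisor D on every curve, we bound the degrees of generators, relations and higher syzygies linearly in the largest denominator and in 1/deg D.

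## 1. Introduction

Let $D=\sum_{i=1}^n\alpha_iP_i$ be a ℚ-divisor of positive degree on a smooth projective curve $X$ over a field $k$, where the $P_i$ are distinct rational points. Its section ring is
$$S=S_D=\bigoplus_{a\ge0}H^0(X,\lfloor aD\rfloor).$$
Write $S=R/I$, where $R$ is the polynomial ring on a minimal homogeneous generating set. Let $\rho_d(D)$ be the number of minimal generators of $I$ of degree $d$. Let $q_i$ be the denominator of $\alpha_i$, and let $q=\max q_i$.

These rings include the canonical rings of stacky curves and the classical rings of modular forms. Over ℂ they are the coordinate rings of the normal weighted homogeneous surface singularities [P].

### Previous results

**Dependence on the points.** Take $X=\mathbb P^1$. For $n\le5$, the degrees of the generators depend only on the $\alpha_i$, and this fails for $n=6$. These facts are due to Némethi and Okuma [NO] over ℂ and to O'Dorney [O] over any field.

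O'Dorney also found, for each $n$, a single proper closed subset $X_n\subset(\mathbb P^1)^n$ outside which the generator degrees are independent of the points, for all coefficients at once. For $n\le5$, the set $X_n$ is the locus where two points coincide. For $n\le4$ he found a Gröbner basis whose leading terms are independent of the points and the field. He singled out the minimal relations as the outstanding question and conjectured the following [O, §8].

> **Conjecture.** (a) For $n\le5$, the degrees of the minimal relations are independent of the points and of the characteristic. (b) For all $n$, they are independent of the points outside $X_n$.

**Degree bounds.** For arbitrary $D$ on $\mathbb P^1$, O'Dorney bounded the generator degrees by $\sum_i\operatorname{lcm}_{j\ne i}q_j$. He asked for a bound in terms of the $q_i$ and $1/\deg D$, and for extensions to higher genus and to syzygies. Bounds linear in the denominators are known for the following families:

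- log canonical rings of tame and wild stacky curves [VZB, KZB], and log spin canonical rings [LRZ1];
- effective divisors in genus 0 [LRZ2] and in genus 1 [CFO].

Syzygies of integral one-point divisors are bounded in [BCS].

### New results

On $\mathbb P^1$, let $\lambda_i\in k\cup\{\infty\}$ be the coordinate of $P_i$.

**Theorem A.** *Over any field, let $P_1=\infty$ and*
$$D=\tfrac{2}{15}P_1-\tfrac{5}{67}P_2+\tfrac{23}{67}P_3-\tfrac{6}{61}P_4-\tfrac{13}{47}P_5 .$$
*Then $\rho_{153}(D)=3$ if $\lambda_2+\lambda_3=\lambda_4+\lambda_5$, and $\rho_{153}(D)=2$ otherwise. Hence both parts of the conjecture are false.*

Our main theorem shows that the conjecture cannot be repaired by enlarging $X_n$.

**Theorem B (universality).** *There is an absolute constant $n_0$ with the following property. For every $n\ge n_0$ and every $F\in\mathbb Z[T_4,\dots,T_n]$, there are $\alpha\in\mathbb Q^n$ with $\sum\alpha_i>0$ and integers $d,\nu$ such that, for every field $k$ and all distinct points $(P_1,\dots,P_n)=(\infty,0,1,\lambda_4,\dots,\lambda_n)$ of $\mathbb P^1(k)$,*
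$$\rho_d\Big(\sum\alpha_iP_i\Big)=\begin{cases}\nu+1&\text{if }F(\lambda_4,\dots,\lambda_n)=0,\\ \nu&\text{otherwise.}\end{cases}$$

This is in the spirit of Mnëv's theorem and of Vakil's "Murphy's law" [V]. In those results the number of points grows with the equations, and the conclusion holds up to smooth factors. Here $n$ is independent of $F$, and the jump locus is the prescribed hypersurface itself.

**Corollary.** *Fix $n\ge n_0$.*

1. *Two normalized configurations $\lambda$ over $k$ and $\lambda'$ over $k'$ give the same numbers $\rho_d$ for all $\alpha$ and $d$ if and only if $\lambda_i\mapsto\lambda_i'$ $(i\ge4)$ defines an isomorphism between the subfields they generate.*
2. *Over an algebraically closed field, there is no proper closed subset of $(\mathbb P^1)^n$ outside which the relation degrees are independent of the points for all $\alpha$.*
3. *For every prime $p$, there are $\alpha$ and $d$ for which $\rho_d$ jumps exactly in characteristic $p$.*

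The range of degrees in which relations occur is nevertheless uniformly controlled, in every genus.

**Theorem C.** *Let $X$ have genus $g$, with $k$ algebraically closed. Let $c$ be a positive integer with*
$$c>\frac{2g-1+\sum_i(1-1/q_i)}{\deg D},$$
*and put $b=q+3c-2$. Then $S$ is generated in degrees $\le b$, with relations in degrees $\le2b$. For all $i$, the group $\operatorname{Tor}^S_i(k,k)$ lies in degrees $\le ib$, and $\operatorname{Tor}_i^R(S,k)$ lies in degrees $\le(i+2)b$.*

The coefficient of $q$ in the generator and relation bounds is optimal (§5).

We do not decide part (a) of the conjecture when it is restricted to $n=3$ or $4$. Our proof gives $n_0\le10^5$, which we have not tried to optimize. Theorem C covers all ample divisors but does not improve the constants known for the special families above.

## 2. Relations as drawings

We show that, in suitable degrees, minimal relations are counted by plane configurations of points and lines with prescribed slopes. Such configurations are the *parallel drawings* of rigidity theory [Wh].

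Let $X=\mathbb P^1$ and put $r(a)=\sum_i\lfloor a\alpha_i\rfloor$, so that $\dim S_a=\max(r(a)+1,0)$. Fix $d$ with $r(d)=1$, and write $\{\cdot\}$ for the fractional part.

For $0<a<d$, say that $a$ has a *carry at $i$* if $\{a\alpha_i\}>\{d\alpha_i\}$. Equivalently, $\lfloor a\alpha_i\rfloor+\lfloor(d-a)\alpha_i\rfloor=\lfloor d\alpha_i\rfloor-1$. Thus $a$ and $d-a$ have the same carries, and
$$r(a)+r(d-a)=1-\#\{\text{carries of }a\}.\tag{1}$$
Call $a$ *admissible* if $r(a)\ge0$ and $r(d-a)\ge0$. An admissible $a$ has at most one carry.

A *triple* is an expression $d=a+a'+a''$ in positive integers with $r(a),r(a'),r(a'')\ge0$. Its members are admissible, because $r$ is superadditive. We assume:

> (∗) Some admissible $a$ has no carry, and every member of every triple has $r=0$.

For a triple, the nonnegative integers $\lfloor d\alpha_i\rfloor-\lfloor a\alpha_i\rfloor-\lfloor a'\alpha_i\rfloor-\lfloor a''\alpha_i\rfloor$ then have sum 1. The index of the nonzero term is the *direction* of the triple. A member of a triple can have a carry only in that direction.

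A *$d$-drawing* assigns to each admissible $a$ an object $\varphi_a=\varphi_{d-a}$. This object is a point of $k^2$ if $a$ has no carry, and an affine line of slope $\lambda_i$ if $a$ has a carry at $i$. For each triple of direction $i$, we require the three objects to be contained in one line of slope $\lambda_i$. Parametrizing lines by their intercepts makes the $d$-drawings a vector space.

**Proposition 1.** *Under (∗), $\rho_d(D)=\dim\{d\text{-drawings}\}-2$.*

*Proof.* Let $\mathfrak n\subset R$ and $\mathfrak m\subset S$ be the irrelevant ideals, so that $I\subset\mathfrak n^2$. Since $\mathfrak n$ is generated by a regular sequence, $\operatorname{Sym}^2_R\mathfrak n=\mathfrak n^2$. Hence $\operatorname{Sym}^2_S\mathfrak m=\mathfrak n^2/\mathfrak nI$, and there is an exact sequence
$$0\to I/\mathfrak nI\to\operatorname{Sym}^2_S\mathfrak m\to\mathfrak m^2\to0.\tag{2}$$

Identify $V=S_d$ with $H^0(\mathcal O(1))=\langle1,t\rangle$. The subspace $V(i)$ of sections vanishing at $P_i$ is spanned by $t-\lambda_i$, or by $1$ if $\lambda_i=\infty$.

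The space $(\operatorname{Sym}^2_k\mathfrak m)_d$ is the direct sum of the spaces $S_a\otimes S_{d-a}$ over unordered admissible pairs $\{a,d-a\}$. (If $a=d-a$, then $S_a$ is one-dimensional, so its symmetric and tensor squares agree.) By (1), one factor is always one-dimensional. Multiplication therefore identifies the summand with $V$ if $a$ has no carry, and with $V(i)$ if $a$ has a carry at $i$. In particular $(\mathfrak m^2)_d=V$, which has dimension 2.

We obtain $\operatorname{Sym}^2_S\mathfrak m$ by imposing the relations $(xy)\cdot z=x\cdot(yz)$. For a triple of direction $i$, these identify the copies of $S_aS_{a'}S_{a''}=V(i)$ in the summands indexed by $a,a',a''$.

Now dualize. A functional $\varphi$ on $V$ is a point $(\xi,\eta)=(\varphi(1),\varphi(t))$. Its restriction to $V(i)$ records $\eta-\lambda_i\xi$, or $\xi$ if $\lambda_i=\infty$. In other words, it records the line of slope $\lambda_i$ through that point. So the dual of $(\operatorname{Sym}_S^2\mathfrak m)_d$ is the space of $d$-drawings, and (2) gives the result. ∎

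## 3. Proof of Theorem A

Take $d=153$. Then $r(d)=20-12+52-16-43=1$. The values of $-r(a)$ for $a\le77$ are as follows.

| $a$ | $-r(a)$ |
|---|---|
| 1–10 | 3 3 2 3 3 2 2 2 1 1 |
| 11–20 | 3 2 2 3 2 2 2 1 2 2 |
| 21–30 | 2 3 2 1 1 2 2 2 3 1 |
| 31–40 | 2 2 2 2 1 1 2 0 0 1 |
| 41–50 | 2 2 2 2 1 1 0 1 1 0 |
| 51–60 | 2 2 0 1 2 1 1 2 1 0 |
| 61–70 | 0 1 1 1 0 1 0 0 1 0 |
| 71–77 | 0 1 1 1 0 0 0 |

The next table lists the numerators of the $\{a\alpha_i\}$, over the denominators $(15,67,67,61,47)$, for the fifteen zeros of $r$ and for $d$.

| $a$ | numerators | carry | $a$ | numerators | carry |
|---|---|---|---|---|---|
| 38 | 1, 11, 3, 16, 23 | none | 67 | 14, 0, 0, 25, 22 | 1 |
| 39 | 3, 6, 26, 10, 10 | none | 68 | 1, 62, 23, 19, 9 | 2 |
| 47 | 4, 33, 9, 23, 0 | none | 70 | 5, 52, 2, 7, 30 | 2 |
| 50 | 10, 18, 11, 5, 8 | 1 | 71 | 7, 47, 25, 1, 17 | 1, 2 |
| 53 | 1, 3, 13, 48, 16 | none | 75 | 0, 27, 50, 38, 12 | 3 |
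| 60 | 0, 35, 40, 6, 19 | 3 | 76 | 2, 22, 6, 32, 46 | 5 |
| 61 | 2, 30, 63, 0, 6 | 3 | 77 | 4, 17, 29, 26, 33 | 5 |
| 65 | 10, 10, 21, 37, 1 | 1 | **153** | 6, 39, 35, 58, 32 | |

All fifteen are admissible except 71, and every admissible pair contains one of them. Members of triples are at least 38, hence at most 77. So (∗) holds, and the complete list of triples is:

| direction | triples |
|---|---|
| 1 | (38,50,65), (50,50,53), (39,47,67) |
| 2 | (38,47,68) |
| 3 | (39,53,61), (39,39,75) |
| 4 | (47,53,53) |
| 5 | (38,39,76), (38,38,77) |

The lines $\varphi_{60}$ and $\varphi_{70}$ are unconstrained. Every other line is determined by the four points $\varphi_{38},\varphi_{39},\varphi_{47},\varphi_{53}$. The conditions on these points are exactly the following:

- each of the pairs $(\varphi_{38},\varphi_{53})$ and $(\varphi_{39},\varphi_{47})$ lies on a vertical line;
- the pairs $(\varphi_{38},\varphi_{47})$, $(\varphi_{39},\varphi_{53})$, $(\varphi_{47},\varphi_{53})$, $(\varphi_{38},\varphi_{39})$ lie on lines of slopes $\lambda_2,\lambda_3,\lambda_4,\lambda_5$ respectively.

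Translate so that $\varphi_{38}=(0,0)$. Then $\varphi_{47}=(s,\lambda_2s)$ and $\varphi_{39}=(s,\lambda_5s)$ for some $s$, and
$$\varphi_{53}=(0,(\lambda_2-\lambda_4)s)=(0,(\lambda_5-\lambda_3)s).$$
Thus $s$ is free if $\lambda_2+\lambda_3=\lambda_4+\lambda_5$, and $s=0$ otherwise. Counting translations and the two free lines, the space of drawings has dimension 5 or 4 accordingly. Proposition 1 completes the proof. ∎

*Remark.* The total number of equations also jumps. Indeed, each $\dim(\mathfrak m^2)_a$ is constant because $n\le5$ [NO, O]. So each $\rho_a$ is upper semicontinuous by (2), and only finitely many degrees occur by Theorem C. Over ℂ we obtain a family of weighted homogeneous surface singularities with a fixed five-legged resolution graph and fixed generator weights, whose number of defining equations varies.

## 4. Proof of Theorem B

We first express $F=0$ as the condition that a path inscribed in a triangle closes up. We embed this path in a network of points and lines that is described by a bounded number of linear inequalities. We then use fractional parts to impose those inequalities on the digits of an integer. Throughout, $n\ge5$ and $(\lambda_1,\lambda_2,\lambda_3)=(\infty,0,1)$.

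### 4.1. Paths in a triangle

In the $(\xi,\eta)$-plane, consider the lines
$$H_1:\xi=0,\qquad H_2:\eta=0,\qquad H_3:\eta=\xi+s,$$
and put $O=(0,0)$. For $i\ge4$ and $j\le3$, the *step* $(i,j)$ moves a point along the line of slope $\lambda_i$ through it until it reaches $H_j$.

Let $A$ be the ring obtained from $\mathbb Z[T_4,\dots,T_n]$ by inverting all $T_i$, $1-T_i$ and $T_i-T_{i'}$ for $i\ne i'$.

**Lemma 2.** *There are a unit $u\in A$ and steps $(i_1,j_1),\dots,(i_\ell,j_\ell)$, with $\ell\ge2$ even and $j_\ell=1$, that take $O$ to $(0,u(\lambda)F(\lambda)s)$ for all $k$, $\lambda$ and $s$.*

*Proof.* Put $\mu_{ii'}=T_{i'}/T_i$ and $\kappa_{ii'}=(1-T_{i'})/(1-T_i)$. The pairs of steps $(i,2),(i',1)$ and $(i,3),(i',1)$ act on $H_1$ by
$$\eta\mapsto\mu_{ii'}\eta\qquad\text{and}\qquad\eta\mapsto\kappa_{ii'}\eta+(1-\kappa_{ii'})s$$
respectively, evaluated at $\lambda$. Interchanging $i$ and $i'$ inverts these maps, so their composites form a group $G$ of affine maps with coefficients in $A$.

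Let $E$ be the set of $\tau\in A$ such that $\eta\mapsto\eta+\tau s$ lies in $G$. This is an additive group. By conjugation, it is a module over the subring $A_0\subset A$ generated by all $\mu_{ii'}$ and $\kappa_{ii'}$. A commutator of the two displayed maps shows that $E$ contains $\tau_0=(1-\mu_{45})(1-\kappa_{45})$, which is a unit of $A$.

For $i\ne i'$ we have
$$(\mu_{ii'}-\kappa_{ii'})T_i=1-\kappa_{ii'},\qquad \mu_{ii'}-\kappa_{ii'}=\frac{T_{i'}-T_i}{T_i(1-T_i)}\in A^\times.$$
Clearing denominators gives $u_0F\in A_0$ for some $u_0\in A^\times$. Hence $\tau_0u_0F\in E$, as required. If the resulting sequence of steps is empty, use $(4,2),(4,1)$. ∎

### 4.2. A network

Let $(p_1,p_2,p_3)=(5,7,9)$, let $p_4,\dots,p_n$ be distinct primes $\ge11$, and put $Q=\prod p_i$. An integer $0<c<Q$ has *colour* $i$ if it is a multiple of $Q/p_i$. It has at most one colour, and $c$ and $Q-c$ have the same colour.

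The integers $c_1=2Q/5$, $c_2=3Q/7$ and $c_3=4Q/9$ have colours 1, 2 and 3. Let $\Lambda$ be the set of integers strictly between $4Q/9$ and $5Q/9$. It contains no integer of colour 1, 2 or 3. For each $i\ge4$ it contains $Q(p_i-1)/(2p_i)$, which has colour $i$.

Choose $c'_t\in\Lambda$ of colour $i_t$ for each step in Lemma 2, and define
$$y_1=0,\qquad x_t=Qy_t+c'_t,\qquad y_{t+1}=3x_t+j_t.$$
Fix $K\ge\max(Q,y_\ell)$. Introduce the following formal objects, where $e\in\{0,1\}$, $j\in\{1,2,3\}$, $0\le x,y\le K$ and $c\in\Lambda$:

- *points* $O$ and $U^e_j(x)$;
- *lines* $H_j$, with label $c_j$, and $L^e(y,c)$, with label $c$.

Declare the following incidences.

- **(I1)** $U_j^e(x)\in H_j$, and $O\in H_1$, $O\in H_2$.
- **(I2)** $U^e_j(x)\in L^e(y,c)$ whenever $x=Qy+c$.
- **(I3)** $U^e_j(x)\in L^{1-e}(y,c)$ whenever $y=3x+j$, and $O\in L^0(0,c)$ for all $c$.
- **(I4)** $O\in L^1(y_\ell,c'_\ell)$.

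Every object occurs in some incidence.

Let $\mathcal N$ be the network obtained by deleting the lines whose labels have no colour, together with their incidences. A *drawing* of $\mathcal N$ realizes its points and lines in $k^2$, preserving incidences, so that lines of colour $i$ have slope $\lambda_i$. Distinct objects may coincide.

**Lemma 3.** *There is an integer $\nu$, independent of $k$ and $\lambda$, such that the space of drawings of $\mathcal N$ has dimension $\nu+3$ if $F(\lambda)=0$, and $\nu+2$ otherwise.*

*Proof.* First omit (I4). Choose $H_1,H_2,H_3$ freely, which determines $O$. Place the other objects in increasing order of their index $x$ or $y$. In (I2) the point has the larger index, and in (I3) the line is placed later.

So each new line must contain at most one earlier point. Each new point must lie on its $H_j$ and on at most one earlier line, whose slope differs from that of $H_j$. At every stage, the choices therefore form a nonempty affine space of dimension 0 or 1, and this dimension depends only on $\mathcal N$. These drawings thus form a space of constant dimension, say $\nu+3$.

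Translate a drawing so that its lines $H_j$ are as in §4.1. The resulting number $s$ is a nonzero linear functional on the space of drawings. The chain
$$O,\ L^0(y_1,c_1'),\ U^0_{j_1}(x_1),\ L^1(y_2,c'_2),\ U^1_{j_2}(x_2),\ \dots,\ L^1(y_\ell,c'_\ell)$$
follows the steps of Lemma 2. Its last line meets $H_1$ at $(0,u(\lambda)F(\lambda)s)$. Hence (I4) is equivalent to $F(\lambda)s=0$. ∎

### 4.3. Encoding by a bounded number of inequalities

We now use all the objects, including the uncoloured lines. They come in twelve *kinds*: $O$, the six $U^e_j$, the three $H_j$, and the two $L^e$. Give $O$ the index $x=0$, and give $H_j$ the index and label $(y,c)=(0,c_j)$.

Let $\mathbf e_\sigma\in\mathbb Z^{12}$ be the basis vector of the kind $\sigma$, and let $\mathbf 1=(1,\dots,1)$. Put $\omega=(\mathbf 1;K,K,Q)\in\mathbb Z^{15}$. We encode

- a point of kind $\sigma$ by $(\mathbf e_\sigma;x,0,0)$;
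- a line of kind $\tau$ by $(\mathbf e_\tau;0,y,c)$;
- an incidence by $\omega$ minus the codes of its point and its line.

Let $\Pi$ be the set of codes. It lies in the box $[0,\omega]$.

The first twelve coordinates of a code sum to 1 or 10. So if three codes sum to $\omega$, exactly one of them encodes an incidence, and that code determines the other two. This proves:

> (†) The triples of elements of $\Pi$ with sum $\omega$ are exactly those consisting of an incidence, its point and its line. Every element of $\Pi$ occurs in such a triple.

For each $\theta\in\{0,1\}^{12}$, the fibre $\{v\in\mathbb Z^3:(\theta;v)\in\Pi\}$ is either empty or the set of integer points of a box satisfying at most one linear equation. This follows by inspection of (I1)–(I4). So each fibre is defined by at most eight integral affine inequalities $f(v)\ge0$.

Replace each of these by the following inequality on $(\theta';v)\in\mathbb Z^{15}$:
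$$f(v)+M\Big(\sum_{\theta_l=0}\theta'_l+\sum_{\theta_l=1}(1-\theta_l')\Big)\ge0.$$
For large $M$, it holds automatically at the integer points of $[0,\omega]$ with $\theta'\ne\theta$. Thus $\Pi$ is defined in $\mathbb Z^{15}$ by the 30 inequalities of the box and at most $8\cdot2^{12}$ others.

Homogenize all these inequalities with a new coordinate $h$, the *level*, and add the inequality $h\ge0$. The integer solutions form a semigroup $\Gamma\subset\mathbb Z^{16}$. Each level of $\Gamma$ is finite, level 0 is $\{0\}$, and level 1 is $\Pi\times\{1\}$. Put $w=(\omega,3)$. By (†), we have $w\in\Gamma$, and $w-z\in\Gamma$ for every $z$ of level 1.

From now on, $c$ denotes the fifteenth coordinate, which records labels. Make the unimodular change of coordinates in which $z_0=c$, the coordinates $z_1,\dots,z_{14}$ are the first fourteen old coordinates, and $z_{15}=4c+h$. All the $z_j$ are nonnegative on $\Gamma$, and $z_{15}>0$ on $\Gamma\setminus\{0\}$. We have shown that
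$$\Gamma=\{z\in\mathbb Z^{16}: g(z)\ge0\text{ for all }g\in\mathcal G\},$$
where $\mathcal G$ is a set of at most $m_0=8\cdot2^{12}+32$ integral linear forms that includes $z_0,\dots,z_{15}$.

The number $m_0$ is independent of $n$ and $F$. We set $n_0=3m_0+1$ and assume from now on that $n\ge n_0$.

### 4.4. The divisor

Assign a form $g_i\in\mathcal G$ to each $i<n$, using every form at least three times. By partial fractions, choose $\gamma_i\in\mathbb Q$ with exact denominator $p_i$ such that $\sum_{i=1}^n\gamma_i=1/Q$.

Let $B=(QN)^2$, where $N$ is a large odd integer. All estimates below are as $N\to\infty$, with the preceding data fixed. For $z\in\mathbb Z^{16}$ and a form $g=\sum_j g^{(j)}z_j$, put
$$a(z)=\sum_{j=0}^{15}z_jB^j,\qquad \beta_g=\sum_{j=0}^{15}g^{(j)}B^{-j-1}.$$
Define $d=a(w)$ and the rational numbers
$$\alpha_i=\gamma_i+\beta_{g_i}+B^{-33/2}\quad(i<n),\qquad \alpha_n=\frac1{4QB^{15}}-\sum_{i<n}\alpha_i .$$
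Then $\deg D=1/(4QB^{15})>0$.

Since $Q\mid B$, we have $a(z)\equiv c\pmod Q$. For $z$ in any fixed bounded set, it follows that
$$a(z)\deg D=\frac cQ+\frac h{4Q}+O(B^{-1}),\tag{3}$$
$$a(z)\alpha_i\equiv c\gamma_i+\frac{g_i(z)}B+\frac{z_{15}}{B^{3/2}}+O(B^{-2})\pmod1\qquad(i<n),\tag{4}$$
$$a(z)\alpha_n\equiv c\gamma_n+\frac h{4Q}+O(B^{-1})\pmod 1.\tag{5}$$

**Lemma 4.** *For large $B$, we have $r(d)=1$, and the following hold for every $z\in\Gamma$ of level 1.*

- *If $c=0$, then $a(z)$ is admissible with no carry, and $r(a(z))=0$.*
- *If $c$ has colour $i$, then $a(z)$ is admissible with a carry at $i$, and $r(a(z))=0$.*
- *Otherwise $a(z)$ is not admissible.*

*Proof.* Let $z\in\Gamma$ have level 1, 2 or 3. In (4), the quantity added to $c\gamma_i$ is positive and tends to 0. In (5), we have $0<h/(4Q)<1/p_n$. Hence
$$\{a(z)\alpha_i\}=\{c\gamma_i\}+o(1)\quad(i<n),\qquad\{a(z)\alpha_n\}=\{c\gamma_n\}+\frac h{4Q}+o(1).\tag{6}$$
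Subtracting the sum of these from (3) gives
$$r(a(z))=\frac cQ-\sum_i\{c\gamma_i\}=\sum_i\lfloor c\gamma_i\rfloor,$$
where the error term vanishes because both sides are integers.

This value is 0 for $c=0$, and it is 1 for $c=Q$. If $c$ has colour $i$, it equals $c/Q-\{c\gamma_i\}$, which lies in $(-1,1)$ and so is 0. Applying this to $w$, $z$ and $w-z$ gives $r(d)=1$, together with the admissibility and the values of $r$ in the first two cases. In the first case there is no carry, by (1).

Finally, for $z$ of level 1 we have $0\le c<Q$, and (6) shows that $a(z)$ has a carry at every $i$ with $p_i\nmid c$. This identifies the carry in the second case and gives at least two carries in the third. ∎

**Lemma 5.** *For large $B$, every admissible $a$ equals $a(z)$ for some $z$ with $z,\,w-z\in\Gamma\setminus\{0\}$.*

*Proof.* Write $\|\cdot\|$ for the distance to the nearest integer. By (4),
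$$\{d\alpha_i\}=g_i(w)/B+O(B^{-3/2})\qquad(i<n).$$

Fix $g\in\mathcal G$. Since $a$ has at most one carry, there are two indices $i\ne i'$ with $g_i=g_{i'}=g$ at which it has none. Then $\{a\alpha_i\}$ and $\{a\alpha_{i'}\}$ are both $O(1/B)$, so $\|a(\gamma_i-\gamma_{i'})\|=O(1/B)$. The number $\gamma_i-\gamma_{i'}$ has exact denominator $p_ip_{i'}$. For large $B$ we conclude that $p_ip_{i'}\mid a$. Since $a<d=O(B^{15})$, it follows that
$$\|a\beta_g\|=O(1/B).\tag{7}$$

As $B$ is odd and $a<B^{16}/2$, we may write $a=a(z)$ with all $|z_j|\le(B-1)/2$. Then
$$\|a/B^{j+1}\|=\Big|\sum_{l\le j}z_lB^l\Big|\Big/B^{j+1}\ge\frac{|z_j|-1/2}{B}.$$
Applying (7) to the form $g=z_j$ bounds each $z_j$ independently of $a$ and $B$.

We may therefore use (4). For each $g$, with $i$ as above, it gives
$$a\alpha_i\equiv g(z)/B+O(B^{-3/2})\pmod1.$$
Since $g(z)$ is a bounded integer and $\{a\alpha_i\}\le\{d\alpha_i\}$, we must have $0\le g(z)\le g(w)$. Hence $z$ and $w-z$ lie in $\Gamma$. Neither is zero, because $0<a<d$. ∎

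### 4.5. Conclusion

Fix a sufficiently large $B$. In Lemma 5, the levels of $z$ and $w-z$ are 1 and 2 in some order. By Lemma 4, the admissible pairs $\{a,d-a\}$ therefore correspond bijectively to the points, lines and incidences of $\mathcal N$.

Consider a triple. Its members are admissible, so it has the form $d=a(z)+a(z')+a(z'')$ with $z,z',z''\in\Gamma$ of level 1 or 2. Their coordinates are bounded and $B$ is large, so $z+z'+z''=w$. Hence all three have level 1.

By (†) and Lemma 4, the triples are exactly those formed by an incidence of $\mathcal N$, its point and its line. The direction of such a triple is the colour of the line. Lemma 4 also shows that (∗) holds.

In a $d$-drawing, the line assigned to an incidence must equal the line assigned to the corresponding line of $\mathcal N$. The only remaining condition is that this line contain the corresponding point. So $d$-drawings are the same as drawings of $\mathcal N$. Proposition 1 and Lemma 3 now prove Theorem B. ∎

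*Proof of the Corollary.* (1) If the relation counts agree, Theorem B shows that $\lambda$ and $\lambda'$ satisfy the same integer polynomial equations. This gives the field isomorphism. The converse holds because $\rho_d$ is invariant under field extension.

(2) Consider the hypersurfaces on which the cross-ratio $\lambda_4$ equals a given element $\mu\neq0,1$ that is algebraic over the prime field. There are infinitely many of them, and a proper closed subset $Z$ contains only finitely many. Choose one not contained in $Z$, and let $F\in\mathbb Z[T_4]$ be monic with $F(\mu)=0$. The resulting $\rho_d$ takes both of its values outside $Z$.

(3) Take $F=p$. ∎

## 5. Proof of Theorem C

We bound Koszul homology by local cohomology, a standard technique (compare [CS]). We use the following standard facts [P, Wa]. The ring $S$ is a finitely generated normal domain of dimension two, and so is Cohen–Macaulay. Moreover $\operatorname{Proj}S=X$, and $H^2_{\mathfrak m}(S)_a=H^1(X,\lfloor aD\rfloor)$.

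For a graded module $M$, let $\operatorname{top}M$ be its largest nonzero degree.

For $a\ge c$ we have
$$\deg\lfloor aD\rfloor\ge a\deg D-\sum_i(1-1/q_i)>2g-1.$$
So $\lfloor aD\rfloor$ is base-point free and nonspecial. In particular, $\operatorname{top}H^2_{\mathfrak m}(S)\le c-1$, and we may fix $0\ne f\in S_c$.

Every $q_i$ has a multiple in the interval $[c,c+q-1]$. Base-point freeness in those degrees shows that the ideal $J=(S_c,\dots,S_{c+q-1})$ has no zero on $\operatorname{Proj}S$. Hence $J$ is $\mathfrak m$-primary.

**Lemma 6.** *Let $M$ be a finitely generated graded $S$-module of depth 2. Let $\mathbf x$ be homogeneous elements of degrees $\le e$ that generate an $\mathfrak m$-primary ideal. Then the Koszul homology satisfies*
$$\operatorname{top}H_i(\mathbf x;M/fM)\le\operatorname{top}H^2_{\mathfrak m}(M)+c+(i+1)e.$$

*Proof.* The module $M'=M/fM$ has dimension and depth 1, and $H^1_{\mathfrak m}(M')$ embeds in $H^2_{\mathfrak m}(M)(-c)$. Choose a homogeneous element $y\in(\mathbf x)$ that is a nonzerodivisor on $M'$. There is an exact sequence
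$$0\to M'\to M'_y\to H^1_{\mathfrak m}(M')\to0.$$
The Koszul homology of $M'_y$ vanishes, since $y$ acts on it both invertibly and as zero. So $H_i(\mathbf x;M')\cong H_{i+1}(\mathbf x;H^1_{\mathfrak m}(M'))$, and the bound follows. ∎

Take $\mathbf x$ to generate $J$, which contains $f$, and take $i=0$. We obtain
$$\operatorname{top}(M/JM)\le\operatorname{top}H^2_{\mathfrak m}(M)+2c+q-1.\tag{8}$$
For $M=S$, this gives $\operatorname{top}(S/J)\le b$. Since $J$ is generated in degrees $\le b$, the algebra $S$ is generated in degrees $\le b$.

Let $F_\bullet$ be the minimal free resolution of $k$ over $S$, and put $t_i=\operatorname{top}\operatorname{Tor}_i^S(k,k)$. We have just shown that $t_1\le b$. Let $Z_1=\mathfrak m$, and define $Z_{i+1}$ for $i\ge1$ by the exact sequence
$$0\to Z_{i+1}\to F_i\to Z_i\to0.$$
Each nonzero $Z_{i+1}$ has depth 2, and there is an exact sequence
$$0\to H^1_{\mathfrak m}(Z_i)\to H^2_{\mathfrak m}(Z_{i+1})\to H^2_{\mathfrak m}(F_i).$$
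The first term is $k$, in degree 0, when $i=1$, and it vanishes when $i\ge2$. So $\operatorname{top}H^2_{\mathfrak m}(Z_{i+1})\le t_i+c-1$. By (8), $t_{i+1}\le t_i+b$. Hence $t_i\le ib$ for all $i$.

By (2), the space $I/\mathfrak nI$ is a quotient of $\ker(\mathfrak m\otimes_S\mathfrak m\to\mathfrak m^2)=\operatorname{Tor}^S_2(k,k)$. So the minimal relations have degrees $\le2b$.

Finally, let $\mathbf x$ be the minimal generators of $S$. Then $\operatorname{Tor}_i^R(S,k)=H_i(\mathbf x;S)$. This module is killed by $f$, so it embeds in $H_i(\mathbf x;S/fS)$. Lemma 6 bounds its degrees by $2c-1+(i+1)b\le(i+2)b$. ∎

**Sharpness.** For $D=(1+1/q)(P_1+P_2)$ on $\mathbb P^1$ we may take $c=1$, so our generator and relation bounds are $q+1$ and $2q+2$. By the two-point presentation in [O, §4], this ring has a minimal generator of degree $q$ and a minimal relation of degree $2q$.

**Fractional weights.** Let $L$ be an $m$-th root of an ample log canonical bundle on a tame stacky curve whose stabilizers have order at most $e$. The section ring of $L$ is $S_D$ for a divisor with $q\le e$. The log canonical degree $m\deg D$ is at least $2g-2+\sum(1-1/q_i)$, and it is at least $1/42$ by the Hurwitz bound. So we may take $c=43m+1$. The ring is therefore generated in degrees $\le e+129m+1$, with relations in degrees at most twice this, independently of the genus and the number of cusps. The cases $m=1,2$ were treated, with sharper constants, in [VZB, LRZ1].
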